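\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\first}{\mathrm{first}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\invcode}{invcode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short bijective proof of the $q,t$-symmetry relation for Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained bijective proof of the relation
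$\tH_\mu(x;0,t)=\tH_{\mu^\ast}(x;t,0)$ for all shapes $\mu$ and all contents.
It contains Gillespie's results for three-row shapes and for square-free
monomials. The proof is an induction on the value of a single entry of the
filling, and uses neither signed objects nor the theory of cocharge. The full
relation for hook shapes and the specialization $t=1$ follow as corollaries.
\end{abstract}

\section{Introduction}

The \textit{transformed Macdonald polynomials} $\tH_\mu(x;q,t)$ are symmetric
functions indexed by partitions $\mu$. They are characterized by a normalization
and two triangularity conditions. Replacing $\mu$ by its conjugate $\mu^\ast$
and interchanging $q$ with $t$ swaps the two conditions, so
\begin{equation}\label{symmetry}
\tH_\mu(x;q,t)=\tH_{\mu^\ast}(x;t,q).
\end{equation}
Haglund, Haiman, and Loehr \cite{HHL} proved that
\[
\tH_\mu(x;q,t)=\sum_\sigma q^{\inv(\sigma)}t^{\maj(\sigma)}x^\sigma ,
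\]
where $\sigma$ runs over the fillings of the diagram of $\mu$ and $x^\sigma$ is
the product of the variables indexed by its entries. This turns
(\ref{symmetry}) into a statement about two statistics, which we now recall.
Throughout, we fix $m\ge 1$ and take all entries from $\{1,\ldots,m\}$.

\begin{definition}
Diagrams are drawn in French notation. The \textit{reading order} runs through
the rows from top to bottom, and through each row from left to right. A cell $u$
\textit{attacks} a cell $v$ if $v$ is to the right of $u$ in the same row, or if
$v$ is in the next row down and strictly to the left of $u$. If also
$\sigma(u)>\sigma(v)$, then $(u,v)$ is an \textit{attacking pair} of $\sigma$.
A \textit{descent} is a cell whose entry exceeds the entry directly below it.
\end{definition}

\begin{definition}
The statistic $\maj(\sigma)$ is the sum, over all cells $u$, of the number of
descents weakly below $u$ in its column. The statistic $\inv(\sigma)$ is the
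number of attacking pairs minus the sum of the arms of the descents, the
\textit{arm} of a cell being the number of cells to its right.
\end{definition}

\begin{example}
The filling
\[
\begin{array}{ccc}\mathbf{3}&&\\ \mathbf{2}&4&\\ 1&5&3\end{array}
\]
has the two descents shown in bold, with arms $0$ and $1$. Its attacking pairs
have entries $(4,1)$ and $(5,3)$. So $\maj=3$ and $\inv=1$.
\end{example}

Let $\chi(P)$ be $1$ if $P$ is true and $0$ otherwise. Regrouping the terms of
$\inv$ gives
\begin{equation}\label{triples}
\inv(\sigma)=\sum\bigl(\chi(x>y)+\chi(y>z)-\chi(x>z)\bigr).
\end{equation}
Here the sum is over pairs of cells in a common row, $x$ is the left entry, $y$
is the right entry, and $z$ is the entry below $x$. In the bottom row the terms
involving $z$ are omitted. Every summand is nonnegative. Hence a filling with
$\inv=0$ has a weakly increasing bottom row. A filling with $\maj=0$ has columns
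that weakly decrease upwards, and its $\inv$ is its number of attacking pairs.

We use the following notation from \cite{Gillespie}.

\begin{definition}
A filling has \textit{content} $\alpha=(\alpha_1,\ldots,\alpha_m)$ if the letter
$i$ occurs $\alpha_i\ge0$ times. We write $\F_\mu^\alpha$ for the set of
fillings of shape $\mu$ and content $\alpha$, and
$r(\alpha)=(\alpha_m,\ldots,\alpha_1)$. A \textit{weighted set} is a set with a
statistic on it, and an \textit{isomorphism} is a bijection preserving the
statistic.
\end{definition}

Gillespie \cite{Gillespie} studied the problem of proving (\ref{symmetry})
bijectively. Her main results concern the Hall-Littlewood case $q=0$, which she
settled when $\mu$ has at most three rows and, using work of Killpatrick
\cite{Killpatrick}, when the entries are distinct. She also treated hook shapes
and $t=1$; for the latter see also \cite{GKM}. Very recently, Hawkes
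\cite{Hawkes} and Loehr \cite{Loehr} gave bijective proofs of (\ref{symmetry})
in full. Both work with signed fillings and the two sign-reversing involutions
of \cite{HHL}, and both use the involution principle to carry out the argument
that the triangularity conditions determine $\tH_\mu$.

We show that the Hall-Littlewood case needs much less.

\begin{theorem}\label{main}
For every partition $\mu$ and every content $\alpha$ there is an explicit
isomorphism
\[
\varphi:(\F_\mu^\alpha|_{\inv=0};\maj)\to
(\F_{\mu^\ast}^{r(\alpha)}|_{\maj=0};\inv).
\]
Moreover, if the last entry of $\sigma$ in reading order is $a$, then the first
entry of $\varphi(\sigma)$ is $m+1-a$.
\end{theorem}

The second assertion is what makes the proof short, because we can induct on
$a$. If $a=1$, we delete a constant row on one side and a constant column on the
other. To pass from $a-1$ to $a$, we exchange two adjacent letters in two ways:
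once in the whole filling, and once with the distinguished cell held fixed.

The map $\varphi$ is recursive, and it uses subtraction of bijections, the basic
step of the involution principle. No step assumes that two sets have the same
size. We do not claim that $\varphi$ is efficient, or that it agrees with
Gillespie's map on three-row shapes.

In Section \ref{exchange} we construct the exchanges. In Section \ref{HL} we
prove Theorem \ref{main} and deduce the version for generalized Carlitz codes,
which is the form of the main theorem of \cite{Gillespie}. Section
\ref{applications} treats hook shapes and $t=1$. Two proofs are postponed to
Section \ref{proofs}; only the first is needed for Theorem \ref{main}.

\section{The exchange bijections}\label{exchange}

We begin with the standard way to subtract one bijection from another
\cite{GarsiaMilne,Gordon}.

\begin{lemma}[Subtraction]\label{subtraction}
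Let $A'\subseteq A$ and $B'\subseteq B$ be finite weighted sets, and let
$f:A\to B$ and $g:A'\to B'$ be isomorphisms. Given $x\in A\setminus A'$, apply
$f$, and then apply $fg^{-1}$ for as long as the result lies in $B'$. This
defines an isomorphism $f\ominus g:A\setminus A'\to B\setminus B'$, with inverse
$f^{-1}\ominus g^{-1}$.
\end{lemma}

\begin{proof}
On $A\sqcup B$ draw arrows $x\to f(x)$ for $x\in A$ and $g(x)\to x$ for
$x\in A'$. At most one arrow enters or leaves each vertex, so the graph is a
disjoint union of cycles and paths. The paths start at the elements of
$A\setminus A'$ and end at the elements of $B\setminus B'$, and the statistic is
constant along them.
\end{proof}

\subsection{Exchanges on words}

\begin{definition}
Let $D$ be a finite totally ordered set. A set $E$ of pairs $(u,v)$ in $D$ with
$u<v$ is \textit{closed} if $(u,v)\in E$ and $u\le u'<v'\le v$ imply
$(u',v')\in E$. A pair of $E$ is \textit{maximal} if it is not nested in this
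way inside another pair of $E$. A word $w:D\to\{0,1\}$ \textit{inverts} $(u,v)$
if $w(u)=1$ and $w(v)=0$.
\end{definition}

\begin{lemma}\label{twoletters}
Let $E$ be closed and let $M$ be a set of maximal pairs of $E$. For each $k$
there is an explicit bijection from the words on $D$ with $k$ ones to the words
with $k$ zeros, which preserves the number of inverted pairs of $E$ and the set
of inverted pairs of $M$.
\end{lemma}

The proof, in Section \ref{proof1}, is a bijective form of the argument for the
symmetry of LLT polynomials in \cite[Section 10]{HHL}. Bijections permuting the
content of a filling are also given in \cite[Section 6]{Loehr} and
\cite[Claim 4]{Hawkes}.

\subsection{Exchanges on fillings}

In the next statement, ``first'' and ``last'' refer to the reading order.

\begin{proposition}\label{exchanges}
Fix a shape and a letter $b<m$. Say that a filling has type $(j,k)$ if it has
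$j$ entries $b$ and $k$ entries $b+1$. There are explicit bijections
\begin{enumerate}
\item $s_b$, from fillings of type $(j,k)$ to fillings of type $(k,j)$;
\item $s_b^{\last}$, from type $(j,k)$ to type $(k-1,j+1)$, on fillings whose
last entry is $b+1$;
\item $s_b^{\first}$, from type $(j,k)$ to type $(k+1,j-1)$, on fillings whose
first entry is $b$.
\end{enumerate}
Each preserves $\inv$ and $\maj$, and only changes entries $b$ and $b+1$ into
one another.
\end{proposition}

\begin{proof}
Let $D$ be the set of cells containing $b$ or $b+1$, omitting the last cell in
(2) and the first cell in (3). Extend the reading order to $\ZZ^2$, and let
$u^\downarrow$ be the position directly below $u$. Let $E$ consist of the pairs
in $D$ with $u<v\le u^\downarrow$, and let $M$ consist of those with
$v=u^\downarrow$. Since $u\mapsto u^\downarrow$ is strictly increasing, $E$ is
closed and the pairs of $M$ are maximal. The pairs of $E\setminus M$ are exactly
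those in which $u$ attacks $v$.

Read $b$ as $0$ and $b+1$ as $1$, and apply Lemma \ref{twoletters} to the
entries in $D$. This is a bijection with the stated effect on types. It
preserves the descents, and the number of attacking pairs, formed by two cells
of $D$. Comparisons with letters other than $b$ and $b+1$ do not change.
Finally, the omitted cell never forms a descent or an attacking pair with a cell
of $D$: in (2) it comes last and holds the larger letter, and in (3) it comes
first and holds the smaller one. So the descent set and the total number of
attacking pairs are preserved, and these determine $\inv$ and $\maj$.
\end{proof}

By composing the maps $s_b$ we can permute the content of a filling at will.

\section{Hall-Littlewood Specialization at $q=0$}\label{HL}

Let $\mu$ be a partition of $n$, and write
\[
X^\alpha(\mu)=(\F_\mu^\alpha|_{\inv=0};\maj),\qquad
Y^\alpha(\mu)=(\F_{\mu^\ast}^{r(\alpha)}|_{\maj=0};\inv).
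\]

\begin{definition}
For $n\ge1$, the \textit{key} of $\sigma\in X^\alpha(\mu)$ is its last entry,
which is at the right end of the bottom row. The \textit{key} of
$\rho\in Y^\alpha(\mu)$ is $m+1$ minus its first entry, which is at the top of
the first column. We write $X^\alpha_a$, $X^\alpha_{\le a}$, and $X^\alpha_{<a}$
for the subsets of $X^\alpha(\mu)$ with key equal to $a$, at most $a$, and less
than $a$, and likewise for $Y$.
\end{definition}

Theorem \ref{main} asks for isomorphisms $X^\alpha_a\to Y^\alpha_a$ for all $a$.

\subsection{Removing a Row and a Column}

The bottom row of a filling in $X^\alpha_1$ is weakly increasing and ends in
$1$, so it consists of $1$'s. Similarly, the first column of a filling in
$Y^\alpha_1$ consists of $m$'s. Both sets are therefore empty if
$\alpha_1<\mu_1$.

\begin{lemma}\label{strip}
Suppose $\alpha_1\ge\mu_1$. Let $\nu=(\mu_2,\mu_3,\ldots)$ and
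$\alpha^-=(\alpha_1-\mu_1,\alpha_2,\ldots,\alpha_m)$. There are explicit
bijections $X^\alpha_1\to X^{\alpha^-}(\nu)$ and
$Y^\alpha_1\to Y^{\alpha^-}(\nu)$, each of which lowers the statistic by
$n-\alpha_1$.
\end{lemma}

\begin{proof}
For $\rho\in Y^\alpha_1$, delete the first column. This destroys one attacking
pair for each of the $n-\alpha_1$ entries less than $m$, namely its pair with
the first cell of its row, and no others. Adjoining a column of $m$'s is the
inverse map.

Now let $\sigma\in\F_\mu^\alpha$ be any filling whose bottom row consists of
$1$'s. Form $\sigma'$ by replacing each entry $x$ by $x'$, where $1'=m$ and
$x'=x-1$ for $x>1$. For all letters $x$ and $y$,
\begin{equation}\label{rotate}
\chi(x>y)=\chi(x'>y')+\chi(y=1)-\chi(x=1).
\end{equation}
Above the bottom row, the correction terms cancel in each summand of
(\ref{triples}), and the bottom row contributes nothing. So
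$\inv(\sigma')=\inv(\sigma)$. Summing (\ref{rotate}) down a column shows that
the number of descents weakly below a cell $u$ drops by $1-\chi(\sigma(u)=1)$.
So $\maj(\sigma')=\maj(\sigma)-(n-\alpha_1)$.

The bottom row of $\sigma'$ consists of $m$'s, so deleting it changes neither
statistic. Every filling of $\nu$ with content
$(\alpha_2,\ldots,\alpha_m,\alpha_1-\mu_1)$ arises in this way exactly once.
Apply $s_{m-1},\ldots,s_1$ in turn to bring the content to $\alpha^-$, and
restrict to $\inv=0$.
\end{proof}

Rotating the alphabet in this way goes back to the cyclage of Lascoux and
Sch\"utzenberger \cite{LS}; see also \cite{Han,Killpatrick}.

\subsection{Raising the Key}

\begin{proof}[Proof of Theorem \ref{main}]
For the empty shape, $\varphi$ is the identity. Otherwise we define
$\varphi:X^\alpha_a\to Y^\alpha_a$ by induction on $n$, then on $a$, and then on
$\alpha_a$.

For $a=1$, Lemma \ref{strip} reduces the problem to the smaller shape $\nu$. If
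$\alpha_a=0$, both sets are empty. So let $a\ge2$ and $\alpha_a\ge1$. Define
contents $\beta$ and $\gamma$, equal to $\alpha$ in all other positions, by
\[
(\beta_{a-1},\beta_a)=(\alpha_a-1,\ \alpha_{a-1}+1),\qquad
(\gamma_{a-1},\gamma_a)=(\alpha_{a-1}+1,\ \alpha_a-1).
\]
Put $b=m+1-a$. A filling in $Y^\alpha(\mu)$ has $\alpha_a$ entries $b$ and
$\alpha_{a-1}$ entries $b+1$. Proposition \ref{exchanges} therefore gives
isomorphisms
\[
\begin{array}{ll}
s_{a-1}^{\last}:X^\alpha_a\to X^\beta_a,\qquad &
s_{a-1}:X^\beta_{\le a}\to X^\gamma_{\le a},\\[4pt]
s_b^{\first}:Y^\alpha_a\to Y^\beta_a, &
s_b:Y^\beta_{\le a}\to Y^\gamma_{\le a}.
\end{array}
\]
By induction, $\varphi$ is already defined for all keys less than $a$. It is
also defined on $X^\gamma_a$, because $\gamma_a<\alpha_a$. So we have
isomorphisms
\[
f=s_b^{-1}\circ\varphi\circ s_{a-1}:X^\beta_{\le a}\to Y^\beta_{\le a},
\qquad g=\varphi:X^\beta_{<a}\to Y^\beta_{<a}.
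\]
By Lemma \ref{subtraction}, $f\ominus g$ is an isomorphism
$X^\beta_a\to Y^\beta_a$. We complete the induction by setting
\[
\varphi=(s_b^{\first})^{-1}\circ(f\ominus g)\circ s_{a-1}^{\last}:
X^\alpha_a\to Y^\alpha_a. \qedhere
\]
\end{proof}

Following $\varphi$ by exchanges that reverse the content gives the next result.

\begin{corollary}\label{HLsymmetry}
For all $\mu$ and $\alpha$ there is an explicit isomorphism from
$(\F_\mu^\alpha|_{\inv=0};\maj)$ to $(\F_{\mu^\ast}^{\alpha}|_{\maj=0};\inv)$.
Hence $\tH_\mu(x;0,t)=\tH_{\mu^\ast}(x;t,0)$.
\end{corollary}

\begin{example}
For $\mu=(2,2)$ and $m=2$, the generating functions on either side are as
follows.
\[
\begin{array}{c|ccccc}
\alpha & (4,0)&(3,1)&(2,2)&(1,3)&(0,4)\\\hline
\text{key }1 & 1&t&t^2&0&0\\
\text{key }2 & 0&1&1+t&1+t&1
\end{array}
\]
Lemma \ref{strip} accounts for the first row, and the induction fills in the
second from left to right. For $\alpha=(0,4)$, say, we have $\gamma=(1,3)$ and
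$\beta=(3,1)$, and the subtraction reads $(1+t)-t=1$.
\end{example}

\begin{remark}
In terms of generating functions, the proof shows that both sides equal
\[
\pi_{m-1}\cdots\pi_1\bigl(x_1^{\mu_1}\,\tH_\nu(x_1,tx_2,\ldots,tx_m;0,t)\bigr),
\]
where $\pi_i$ is the Demazure operator in $x_i$ and $x_{i+1}$. Formulas of this
kind for charge are known from Demazure crystals \cite{Shimozono,BMP}, and they
motivated our proof. In a similar spirit, Demazure operators raise flag bounds
in the theory of flagged LLT polynomials \cite{BHMPS}. None of these results is
used above.
\end{remark}

\subsection{Generalized Carlitz Codes}

The bijections of \cite{Gillespie} pass through a set of codes modeled on the
Garsia-Procesi basis \cite{GarsiaProcesi}. We recover this formulation too.

\begin{definition}
A word $y_1\cdots y_n$ is \textit{Yamanouchi of content $\mu$} if each $i\ge0$
occurs $\mu_{i+1}$ times, and no suffix has more letters $i+1$ than letters $i$.
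A word $c_1\cdots c_n$ of nonnegative integers is \textit{$\mu$-sub-Yamanouchi}
if $c_i\le y_i$ for all $i$, for some such $y$. Let $C_\mu^\alpha$ be the set of
$\mu$-sub-Yamanouchi words that weakly increase on each of the consecutive
blocks of lengths $\alpha_1,\ldots,\alpha_m$, weighted by the sum of the
letters.
\end{definition}

Given a filling $\rho$ with $\maj(\rho)=0$, list its cells in increasing order
of their entries, with ties in reading order. Let $\invcode(\rho)$ be the word
whose $i$th letter is the number of attacking pairs $(u,v)$ in which $v$ is the
$i$th cell. The following statement is due to Gillespie; we give a short proof
in Section \ref{proof2}.

\begin{proposition}\label{codes}
The map $\invcode:(\F_{\mu^\ast}^\alpha|_{\maj=0};\inv)\to C_\mu^\alpha$ is an
isomorphism.
\end{proposition}

Composing it with Theorem \ref{main} or Corollary \ref{HLsymmetry} gives a major
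index code for any number of rows.

\begin{corollary}
For all $\mu$ and $\alpha$ there are explicit isomorphisms from
$(\F_\mu^\alpha|_{\inv=0};\maj)$ to $C_\mu^{r(\alpha)}$ and to $C_\mu^\alpha$.
\end{corollary}

\section{Application to Hook Shapes and $t=1$}\label{applications}

A one-column filling always has $\inv=0$, and a one-row filling always has
$\maj=0$. So $\varphi$ is a bijection from columns to rows that takes $\maj$ to
$\inv$, and takes a bottom entry $a$ to a leftmost entry $m+1-a$. This yields
the remaining cases of (\ref{symmetry}) proved in \cite{Gillespie}.

\begin{corollary}
If $\mu$ is a hook, there is an explicit bijection
$\F_\mu^\alpha\to\F_{\mu^\ast}^{r(\alpha)}$ interchanging $\inv$ and $\maj$.
\end{corollary}

\begin{proof}
A filling $\sigma$ consists of a column $K$ and a row $R$ sharing a corner entry
$a$, and $\maj(\sigma)=\maj(K)$ and $\inv(\sigma)=\inv(R)$. The row $\varphi(K)$
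and the column $\varphi^{-1}(R)$ both have corner entry $m+1-a$. Glue them
there. The same construction for $\mu^\ast$ is the inverse.
\end{proof}

\begin{corollary}
For all $\mu$ and $\alpha$ there is an explicit isomorphism
$(\F_\mu^\alpha;\maj)\to(\F_{\mu^\ast}^{r(\alpha)};\inv)$.
\end{corollary}

\begin{proof}
We work row by row, as in \cite{Gillespie,GKM}. Applying $\varphi$ to each
column of $\sigma$ gives a filling of $\mu^\ast$ whose rows have $\maj(\sigma)$
ordinary inversions in total. Working upwards from the second row, we rearrange
each row bijectively so that its number of ordinary inversions becomes its
contribution to (\ref{triples}).

The summand of (\ref{triples}) equals $1$ exactly when $x$ exceeds $y$ in the
order $z+1<\cdots<m<1<\cdots<z$, and is $0$ otherwise. Permuting the content of
a row cyclically by exchanges, and then renaming the letters, gives a bijection
$\theta_z$ on its rearrangements that turns the ordinary inversion number into
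the inversion number for this order. For a row lying above $z_1z_2\cdots$, apply
$\theta_{z_1}$, keep the first letter, and apply $\theta_{z_1}^{-1}$ to the
rest. Then treat the rest in the same way, as a row above $z_2z_3\cdots$. The
contribution of each kept letter depends only on the multiset of letters to its
right, so the later steps do not change it.
\end{proof}

\section{Technical proofs}\label{proofs}

\subsection{Proof of Lemma \ref{twoletters}: Exchanging Two Letters}
\label{proof1}

\begin{proof}
We induct on $|E|$. If $E$ is empty, interchange all zeros and ones. Otherwise
let $e=(u,v)$ be the maximal pair with $u$ smallest. The set $E\setminus\{e\}$
is closed, so induction gives a bijection $f$ for $E\setminus\{e\}$ and
$M\setminus\{e\}$.

Let $P$ be the set of words that invert $e$. In such a word, an inverted pair of
$E$ that involves $u$ or $v$ has the form $(u,z)$ or $(z,v)$, and $u\le z\le v$
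because $e$ is maximal. So these pairs are $e$ itself and, for each $z$ strictly
between $u$ and $v$, exactly one of $(u,z)$ and $(z,v)$. Their number is the
same for all words in $P$, and none of them but $e$ can lie in $M$.

Now apply the induction hypothesis to $D\setminus\{u,v\}$ and the pairs of $E$
and $M$ that lie in it, leaving the letters at $u$ and $v$ alone. This gives a
bijection $g$ from the words of $P$ with $k$ ones to those with $k$ zeros. By
the previous paragraph, $g$ preserves the required statistics, whether or not
$e$ is counted. Outside $P$ it makes no difference whether $e$ is counted. So we
use $g$ on $P$ and $f\ominus g$ outside $P$.
\end{proof}

\subsection{Proof of Proposition \ref{codes}: Inversion Codes}\label{proof2}

\begin{proof}
Consider the ways to remove the cells of $\mu^\ast$ one at a time, always from
the top of a column. Record at step $i$ the number $c_i$ of column tops that
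precede the removed cell in reading order. Taller columns come first in this
order. So the sorted column heights are $\lambda^0=\mu,\lambda^1,\ldots$, where
$\lambda^i$ is obtained by lowering part $c_i+1$ of $\lambda^{i-1}$ by one and
sorting. The word $c$ determines the removal order, and it occurs exactly when
$c_i<\ell(\lambda^{i-1})$ for all $i$, where $\ell$ counts nonzero parts. Call
such words \textit{legal}.

Listing the cells as in the definition of $\invcode$ identifies
$\F_{\mu^\ast}^\alpha|_{\maj=0}$ with the removal orders that follow the reading
order within each block of steps, the blocks having lengths
$\alpha_1,\ldots,\alpha_m$. After step $i$, exactly $c_i$ column tops precede
the cell $v$ just removed. So the next cell follows $v$ in reading order if and
only if $c_{i+1}\ge c_i$. Each of those $c_i$ columns contains exactly one
remaining cell that attacks $v$, and the other columns contain none. A cell
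attacking $v$ remains if and only if its entry is larger than that of $v$. Thus
$c=\invcode(\rho)$, and its sum is $\inv(\rho)$.

It remains to show that the legal words are the $\mu$-sub-Yamanouchi words. If
$c$ is legal, then $\lambda^i$ is $\lambda^{i-1}$ with a box removed from some
row $y_i+1\ge c_i+1$, and $y$ is Yamanouchi of content $\mu$.

Conversely, suppose $c_i\le y_i$ for all $i$, with $y$ Yamanouchi of content
$\mu$, and let $\kappa^i$ be the content of $y_{i+1}\cdots y_n$. We show by
induction that $\lambda^i$ is defined and is dominated by $\kappa^i$. If this
holds for $i-1$, then $\ell(\lambda^{i-1})\ge\ell(\kappa^{i-1})>y_i\ge c_i$, so
step $i$ is possible. It removes a box from some row $j$, and $\lambda^{i-1}$ is
constant in rows $c_i+1,\ldots,j$. Put
\[
d(h)=\sum_{p\le h}\bigl(\kappa^i_p-\lambda^{i-1}_p\bigr).
\]
Then $d(h)\ge-1$ for all $h$, and $d(h)\ge0$ for $h\le c_i$. Since $d$ is
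integer-valued and concave on $c_i\le h\le j$, it follows that $d(h)\ge0$ for
all $h<j$. Hence $\kappa^i$ dominates $\lambda^i$.
\end{proof}

\end{document}
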